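\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\parhac}{\textsf{ParHAC}}
\newcommand{\markhac}{\textsf{MarkHAC}}
\newcommand{\E}{\mathbb{E}}

\title{Parallel Hierarchical Agglomerative Graph Clustering\\
with a Single Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average-linkage \emph{hierarchical agglomerative clustering} (HAC) is defined
one merge at a time. Nevertheless, Dhulipala, Eisenstat, {\L}\k{a}cki, Mirrokni
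and Shi showed that its $(1+\epsilon)$-approximate version can be computed in
near-linear work and $O(\log^4 n)$ depth. Their algorithm has three nested
loops, and each loop is bounded by a separate argument.

In this paper, we give a simpler proof of their theorem. We use a single loop,
which flips one coin for each nearly heaviest edge and contracts the chosen
edges that have few chosen neighbors. The analysis shows that one potential,
the sum of the $p$-th powers of all similarities, drops by a constant factor
per round in expectation. Under the same assumptions, this also lowers the
depth to $O(\log^3 n)$.
\end{abstract}

\section{Introduction}

Hierarchical Agglomerative Clustering (HAC) builds a hierarchy over $n$ points
from the bottom up. It begins with singletons and repeatedly joins the two
clusters that are most alike. Under \emph{average-linkage}, two clusters are
compared by the mean similarity between their points. A merge changes the
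similarities of the new cluster to all of its neighbors, so each decision can
depend on many earlier ones. Indeed, on graphs the exact problem is
$\mathsf{P}$-complete~\cite{parhac}.

The situation changes if we accept any merge that is within a factor of
$1+\epsilon$ of the best one, a relaxation due to Lattanzi et
al.~\cite{lattanzi}. The main theorem of Dhulipala et al.~\cite{parhac} says
that on a graph with $n$ vertices and $m$ edges, the relaxed problem can be
solved in $\tilde O(m+n)$ expected work and $O(\log^4 n)$ depth with high
probability. Their standing assumptions~\cite[Section~2.1]{parhac} are that
$\epsilon$ is constant and that the \emph{aspect ratio} $\mathcal A$, the
largest input weight divided by the smallest, is polynomial in $n$.

Their algorithm, \parhac{}, is organized in three levels. The top level goes
through geometric layers of similarities. Inside a layer, outer rounds color
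the clusters at random and build an auxiliary bipartite graph. Inside an outer
round, inner rounds empty this graph using random proposals and random
priorities. Each level has its own measure of progress. Layers are charged to
the maximum similarity, outer rounds to cluster sizes (in three cases per
edge), and inner rounds to degrees (in two cases per cluster). It is natural to
ask whether one measure of progress is enough.

\subsection{Our Contributions}

We show that it is. We prove the theorem of~\cite{parhac}, under the same
assumptions and with a better depth bound, by means of a different algorithm
that we call \markhac{}.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$. On graphs with $n$ vertices, $m$ edges and polynomial aspect
ratio, $(1+\epsilon)$-approximate average-linkage HAC can be computed in
$O((m+n)\log^3 n)$ work and $O(\log^3 n)$ depth. Both bounds hold in
expectation and with high probability, and the approximation guarantee holds on
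every run.\footnote{As in~\cite{parhac}, a bound of $O(f)$ holds \emph{with
high probability} if, for all $k\ge1$, the cost exceeds $O(kf)$ with
probability at most $n^{-k}$.}
\end{theorem}

\markhac{} has no layers, colors, priorities or auxiliary graph, and the only
state that a round reads is the current graph of clusters. The three counting
arguments are replaced by one inequality,
\[
  \E[\Phi']\le\bigl(1-\Omega(\epsilon)\bigr)\,\Phi ,
\]
where $\Phi$ and $\Phi'$ are the sums of the $p$-th powers of the similarities
before and after a round. The reason behind it is that a merge \emph{averages}
similarities, so convexity tells us how much each contraction takes off $\Phi$.
We choose each edge with probability proportional to its own term of $\Phi$
divided by this gain. The gains then cancel in expectation, and the same choice
keeps every cluster from being oversubscribed. The analysis uses only the
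inequalities of Jensen and Markov, and the implementation uses only sorting and
prefix sums.

\subsection{Graph-Based Hierarchical Agglomerative Clustering}

The input is an undirected graph $G=(V,E,w)$ with positive weights and $n\ge2$
vertices. We put $w(x,y)=0$ for non-edges. The \emph{similarity} of two
disjoint clusters $X,Y\subseteq V$ is
\[
  W(X,Y)=\frac{1}{|X|\,|Y|}\sum_{x\in X,\;y\in Y}w(x,y).
\]
The \emph{cluster graph} $H$ has the current clusters as vertices, and one edge
$e=XY$ of similarity $W(e)=W(X,Y)$ whenever this value is positive. It never
has more than $m$ edges. We write $W_{\max}$ for the largest similarity in $H$.
Merging two adjacent clusters contracts the edge between them.

A merge of $X$ and $Y$ is \emph{$(1+\epsilon)$-approximate} if
$W(X,Y)\ge W_{\max}/(1+\epsilon)$ at the moment it is made. The task is to find
a sequence of such merges that starts from the singletons and ends when $H$ has
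no edges. The result is reported as a \emph{dendrogram}, which has a leaf for
each vertex and an internal node for each merge, labeled with its similarity.
(If $G$ is disconnected, the final clusters can be joined arbitrarily at
similarity $0$.)

We need one property of average-linkage, which is immediate from the
definition. If $P$ and $Q$ are disjoint unions of current clusters, then
\begin{equation}\label{eq:avg}
  W(P,Q)=\sum_{X\subseteq P,\;Y\subseteq Q}
  \frac{|X|}{|P|}\cdot\frac{|Y|}{|Q|}\cdot W(X,Y),
\end{equation}
where $X$ and $Y$ range over current clusters. The coefficients add up to $1$.
In particular, merges never increase $W_{\max}$.

We count \emph{work} (all operations) and \emph{depth} (the longest sequence of
dependent operations) with the same costs as~\cite{parhac}. Arithmetic on
weights takes unit time. Sorting $N$ items takes $O(N\log N)$ work and
$O(\log N)$ depth~\cite{cole}, and segmented prefix sums and maxima take $O(N)$
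work and $O(\log N)$ depth~\cite{scan}.\footnote{If only binary forks are
allowed, one can use the deterministic sort of~\cite{spms}, which has the same
work and $O(\log N\log\log N)$ depth. The depth in Theorem~\ref{thm:main} is
then $O(\log^3 n\log\log n)$.}

\subsection{Related Works}

The closest work is \parhac{}~\cite{parhac}, whose analysis is the only earlier
proof of the theorem that we know of. We keep one of its ideas, which
originates in the sequential algorithm of the same authors~\cite{seqhac}: until
a cluster has grown by a factor of $1+\epsilon$, its similarities cannot fall
by much. This is what lets many small clusters join a large one in the same
round.

Later work has gone in other directions. \textsf{TeraHAC}~\cite{terahac} gives
a local condition for approximate merges and needs few rounds in experiments,
but it comes with no nontrivial bound on their number. Bateni et
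al.~\cite{hard} study the exact problem, which they show to be
$\mathsf{CC}$-hard on trees. Parallel algorithms for centroid and Ward's
linkage in low dimensions are given in~\cite{lowdim}. That paper also uses a
potential, but a geometric one, whose role is to bound the height of the
dendrogram.

Our remaining tools are classical. Marking at random with probability inversely
proportional to a degree, and then discarding conflicts, comes from the
algorithms for maximal independent set and maximal matching of
Luby~\cite{luby}, Alon, Babai and Itai~\cite{abi}, and Israeli and
Itai~\cite{ii}. Handling capacities by scaling down the probabilities and
applying Markov's inequality is randomized rounding with alterations, as in
Bansal et al.~\cite{bkns}. Replacing a maximum by a sum of high powers is
folklore. What we add is the potential for average-linkage and the marking
probabilities that match it.

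\section{Parallel Approximate HAC}\label{sec:alg}

We now describe \markhac{}. It suffices to treat $\epsilon\le1$. Let
$\delta=\epsilon/4$ and $p=\lceil(2/\delta)\log_2 n\rceil$. Since
$\delta\le1/4$ and $(1+\delta)^{1/\delta}\ge2$, we have
\begin{equation}\label{eq:params}
  (1+\delta)^3\le1+\epsilon
  \qquad\text{and}\qquad
  (1+\delta)^p\ge n^2\ge m .
\end{equation}

Call an edge $e$ of $H$ \emph{heavy} if $W(e)\ge W_{\max}/(1+\delta)$. Any one
heavy edge is a valid merge, but contracting many edges at the same cluster can
dilute their similarities. To control this, we define the \emph{size} of an
edge $e=XY$ as $s(e)=\min(|X|,|Y|)$, and we give each cluster $X$ a budget of
$\delta|X|$ per round.

To decide how the budgets are spent, define the \emph{degree} of a cluster $X$,
the \emph{potential} of $H$, and the \emph{gain} of an edge $e=XY$ by
\[
  d(X)=\sum_{Y\ne X}W(X,Y)^p,\qquad
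  \Phi=\sum_X d(X),\qquad
  g(e)=s(e)\left(\frac{d(X)}{|X|}+\frac{d(Y)}{|Y|}\right).
\]
Informally, contracting $e$ enlarges $X$ by at least the fraction $s(e)/|X|$ of
its size, and this removes a comparable fraction of $d(X)$ from the potential.
The gain adds up this effect over the two endpoints.

\begin{algorithm}[ht]
\caption{\markhac{}$(G,\epsilon)$}\label{alg:main}
\begin{algorithmic}[1]
\Require Similarity graph $G$ and $0<\epsilon\le1$.
\Ensure A $(1+\epsilon)$-approximate dendrogram of $G$.
\State Let $H$ be $G$, with every vertex in a cluster of its own.
\While{$H$ has an edge}\Comment{one round}
  \State Mark each heavy edge $e$ independently with probability
    $q(e)=\dfrac{\delta}{4}\cdot\dfrac{W(e)^p}{g(e)}$.\label{l:mark}
  \State Keep a marked edge if, at each of its endpoints $X$, the
    \emph{other} marked edges have total size at most
    $\delta|X|$.\label{l:keep}
  \State Contract the kept edges in $H$, and record the merges in any
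    order.\label{l:contract}
\EndWhile
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} gives the complete procedure. All quantities in a
round refer to $H$ at the start of that round. The values on
Line~\ref{l:mark} are probabilities, because $g(e)$ is at least the degree of
the smaller endpoint of $e$, which is at least $W(e)^p$. On Line~\ref{l:keep}
an edge is not charged for its own size, so two clusters of equal size can
merge. If all sizes and all edge similarities are equal, then a round is
essentially a step of Luby's algorithm for matching. It marks $XY$ with
probability proportional to $1/(\deg X+\deg Y)$, and keeps it if no adjacent
edge is marked.

\subsection{Theoretical Analysis}

We state the four steps of the analysis here and prove them in
Appendix~\ref{apx:proofs}. Fix $H$ at the start of a round. Let $K$ be the set
of edges kept in this round, and let $\Phi'$ be the potential after it.

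First, the marked edges at a cluster use at most a quarter of its budget in
expectation, so a mark is likely to survive.

\begin{lemma}\label{lem:keep}
Each heavy edge $e$ belongs to $K$ with probability at least $q(e)/2$.
\end{lemma}

Next, applying convexity to~\eqref{eq:avg} shows that the gains of the kept
edges add up.

\begin{lemma}\label{lem:drop}
For every outcome of the marking, $\Phi-\Phi'\ge\frac13\sum_{e\in K}g(e)$.
\end{lemma}

The product $q(e)g(e)$ is proportional to $W(e)^p$, and $p$ is so large that
the heavy edges carry at least half of the potential. The two lemmas therefore
give $\E[\Phi']\le(1-\delta/96)\Phi$, and this bounds the length of the whole
run.

\begin{lemma}\label{lem:rounds}
The number of rounds is $O(\epsilon^{-2}\log n\log(n\mathcal A))$, in
expectation and with high probability.
\end{lemma}

Finally, the budgets alone guarantee that the output is correct.

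\begin{lemma}\label{lem:stars}
The edges of $K$ form vertex-disjoint stars, each centered at a largest cluster
of the star. If they are contracted one at a time, in any order, then every
merge is $(1+\epsilon)$-approximate.
\end{lemma}

Lemmas~\ref{lem:rounds} and~\ref{lem:stars}, together with the implementation
of a round in Section~\ref{sec:impl}, give the following result. For constant
$\epsilon$ and polynomial $\mathcal A$ it is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
For every $0<\epsilon\le1$, \markhac{} computes a $(1+\epsilon)$-approximate
average-linkage dendrogram. It runs for
$O(\epsilon^{-2}\log n\log(n\mathcal A))$ rounds in expectation and with high
probability. Each round takes $O((m+n)\log(n/\epsilon))$ work and
$O(\log(n/\epsilon))$ depth.
\end{theorem}

\subsection{Algorithm Implementation}\label{sec:impl}

We store the size of each cluster and, for each edge of $H$, the total input
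weight between its endpoints. The values $W(e)^p$ are found by repeated
squaring, in $O(\log p)=O(\log(n/\epsilon))$ steps per edge. The rest of a
round consists of a constant number of sorts and prefix sums on $O(m+n)$ items,
as follows.

\myparagraph{Updating the Graph}
After grouping the edges by endpoint, we compute $W_{\max}$ and the degrees,
flip the coins, and add up the sizes of the marked edges at each cluster. This
determines $K$. By Lemma~\ref{lem:stars}, we can contract $K$ by renaming the
smaller endpoint of each kept edge to the larger one, with ties broken by name.
We then add up the sizes in each star, sort the renamed edges, drop loops, and
add up the weights of parallel edges.

\myparagraph{Updating the Dendrogram}
List the clusters of a star as $X_0,X_1,\dots,X_j$, with the center first. Its
$i$-th merge joins $X_0\cup\dots\cup X_{i-1}$ with $X_i$. To label this merge
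we need the size of the union, which is a prefix sum, and the total weight of
the edges $X_hX_i$ of $H$ with $h<i$. We get the latter by grouping the edges
inside the star by their larger index.

\myparagraph{Precision}
The $p$-th powers do not require long numbers. They are used only to compute
$q(e)$, and the proofs hold for any marking probabilities between $q(e)/2$ and
$q(e)$, with $192$ in place of $96$. The formula for $q(e)$ has no
subtractions, so in the setting of Theorem~\ref{thm:main} it is enough to
evaluate it in floating point with $O(\log n)$ bits.

\section{Conclusion}

We have shown that approximate average-linkage HAC can be parallelized by one
marking step, analyzed with one potential. The step is repeated $O(\log^2 n)$
times, while the analysis of \parhac{} allows $O(\log^3 n)$ inner rounds in
total. We have not evaluated \markhac{} experimentally, and its constants were
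chosen to keep the proofs short. It would be interesting to know whether
$O(\log n)$ rounds are enough, for instance by combining a potential of this
kind with the local merge condition of~\cite{terahac}.

\begin{thebibliography}{99}

\bibitem{abi}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal independent set
problem. \emph{Journal of Algorithms}, 7(4):567--583, 1986.

\bibitem{bkns}
N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan.
Solving packing integer programs via randomized rounding with alterations.
\emph{Theory of Computing}, 8:533--565, 2012.

\bibitem{lowdim}
M.~Bateni, L.~Dhulipala, W.~Fletcher, K.~N. Gowda, D~E. Hershkowitz,
R.~Jayaram, and J.~{\L}\k{a}cki.
Parallel hierarchical agglomerative clustering in low dimensions.
arXiv:2507.20047, 2025.

\bibitem{hard}
M.~Bateni, L.~Dhulipala, K.~N. Gowda, D~E. Hershkowitz, R.~Jayaram, and
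J.~{\L}\k{a}cki.
It's hard to HAC with average linkage! arXiv:2404.14730, 2024.

\bibitem{scan}
G.~E. Blelloch.
Prefix sums and their applications.
Technical Report CMU-CS-90-190, Carnegie Mellon University, 1990.

\bibitem{cole}
R.~Cole.
Parallel merge sort. \emph{SIAM Journal on Computing}, 17(4):770--785, 1988.

\bibitem{spms}
R.~Cole and V.~Ramachandran.
Resource oblivious sorting on multicores.
\emph{ACM Transactions on Parallel Computing}, 3(4), 2017.

\bibitem{seqhac}
L.~Dhulipala, D.~Eisenstat, J.~{\L}\k{a}cki, V.~Mirrokni, and J.~Shi.
Hierarchical agglomerative graph clustering in nearly-linear time.
In \emph{ICML}, 2021. arXiv:2106.05610.

\bibitem{parhac}
L.~Dhulipala, D.~Eisenstat, J.~{\L}\k{a}cki, V.~Mirrokni, and J.~Shi.
Hierarchical agglomerative graph clustering in poly-logarithmic depth.
In \emph{NeurIPS}, 2022. arXiv:2206.11654.

\bibitem{terahac}
L.~Dhulipala, J.~Lee, J.~{\L}\k{a}cki, and V.~Mirrokni.
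TeraHAC: Hierarchical agglomerative clustering of trillion-edge graphs.
arXiv:2308.03578, 2023.

\bibitem{ii}
A.~Israeli and A.~Itai.
A fast and simple randomized parallel algorithm for maximal matching.
\emph{Information Processing Letters}, 22(2):77--80, 1986.

\bibitem{lattanzi}
S.~Lattanzi, T.~Lavastida, K.~Lu, and B.~Moseley.
A framework for parallelizing hierarchical clustering methods.
In \emph{ECML PKDD}, 2019.

\bibitem{luby}
M.~Luby.
A simple parallel algorithm for the maximal independent set problem.
\emph{SIAM Journal on Computing}, 15(4):1036--1053, 1986.

\end{thebibliography}

\appendix
\section{Deferred Proofs}\label{apx:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:keep}]
Condition on $e$ being marked, and let $X$ be an endpoint of $e$. Every edge
$f$ at $X$ has $g(f)\ge s(f)\,d(X)/|X|$. Hence the expected total size of the
other marked edges at $X$ is at most
\[
  \sum_{\text{heavy }f\ni X}s(f)\,q(f)
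  \le\frac{\delta|X|}{4}\sum_{f\ni X}\frac{W(f)^p}{d(X)}
  =\frac{\delta|X|}{4}.
\]
By Markov's inequality, the test on Line~\ref{l:keep} fails at $X$ with
probability at most $1/4$. So $e$ passes at both endpoints with probability at
least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
Let $P\ne Q$ be clusters after the round. Jensen's inequality applied
to~\eqref{eq:avg}, together with $|Y|/|Q|\le1$, gives
\[
  W(P,Q)^p\le\sum_{X\subseteq P,\;Y\subseteq Q}\frac{|X|}{|P|}\,W(X,Y)^p .
\]
Write $X'$ for the cluster that contains $X$ after the round. Summing over all
ordered pairs $(P,Q)$, we get $\Phi'\le\sum_X d(X)\,|X|/|X'|$.

Let $\ell(X)$ be the total size of the kept edges at $X$. Each kept edge $XY$
brings $|Y|\ge s(XY)$ vertices into $X'$, so $|X'|\ge|X|+\ell(X)$. Also
$\ell(X)\le2|X|$, because any one kept edge at $X$ has size at most $|X|$ and
the others have total size at most $\delta|X|$. Therefore
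\[
  \Phi-\Phi'
  \ge\sum_X d(X)\,\frac{\ell(X)}{|X|+\ell(X)}
  \ge\frac13\sum_X\ell(X)\,\frac{d(X)}{|X|}
  =\frac13\sum_{e\in K}g(e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
By~\eqref{eq:params}, the edges that are not heavy contribute at most
$mW_{\max}^p/(1+\delta)^p\le W_{\max}^p$ to $\sum_e W(e)^p=\Phi/2$. The heavy
edges contribute at least $W_{\max}^p$, and hence at least $\Phi/4$. By
Lemmas~\ref{lem:keep} and~\ref{lem:drop},
\[
  \E[\Phi-\Phi']
  \ge\frac16\sum_{e\text{ heavy}}q(e)\,g(e)
  =\frac{\delta}{24}\sum_{e\text{ heavy}}W(e)^p
  \ge\frac{\delta}{96}\,\Phi .
\]
Let $\Phi_t$ be the potential after $t$ rounds, with $\Phi_t=0$ once no edges
remain. By induction, $\E[\Phi_t]\le\exp(-\delta t/96)\,\Phi_0$.

Scaling the weights does not affect the algorithm, so assume that they lie in
$[1,\mathcal A]$. Then $\Phi_0\le n^2\mathcal A^p$. Every edge of $H$ has
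similarity at least $n^{-2}$, so $\Phi_t\ge n^{-2p}$ as long as an edge
remains. By Markov's inequality, the number $R$ of rounds satisfies
\[
  \Pr[R>t]\le\exp(-\delta t/96)\cdot M,
  \qquad\text{where } M=n^2(n^2\mathcal A)^p .
\]
Let $\tau=\lceil(96/\delta)\ln M\rceil
=O(\epsilon^{-2}\log n\log(n\mathcal A))$. For every integer $k\ge0$ we obtain
$\Pr[R>(k+1)\tau]\le M^{-k}\le n^{-k}$. Summing these tail bounds gives
$\E[R]\le3\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Let $XY\in K$, and let $XZ$ be any other edge of $K$ at $X$. Since $XY$ was
kept, $s(XZ)\le\delta|X|<|X|$, and so $s(XZ)=|Z|$. Thus $XZ$ alone exceeds the
budget $\delta|Z|$, and no other edge at $Z$ is kept. In other words, if a
cluster has two or more neighbors in $K$, then they are all leaves and all
smaller than it. This proves the first claim.

It also shows that the component of $X$ in $K\setminus\{XY\}$ consists of $X$
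and the clusters $Z$ above, whose sizes add up to
$\sum_Z s(XZ)\le\delta|X|$. The same holds for $Y$. So, whenever $XY$ is
contracted, it joins two distinct clusters $P\supseteq X$ and $Q\supseteq Y$
with $|P|\le(1+\delta)|X|$ and $|Q|\le(1+\delta)|Y|$. Using one term
of~\eqref{eq:avg}, the fact that $XY$ is heavy, and~\eqref{eq:params}, we get
\[
  W(P,Q)\ge\frac{W(X,Y)}{(1+\delta)^2}
  \ge\frac{W_{\max}}{(1+\delta)^3}
  \ge\frac{W_{\max}}{1+\epsilon}.
\]
Here $W_{\max}$ is the largest similarity at the start of the round. It has not
increased since then, so the merge is $(1+\epsilon)$-approximate.
\end{proof}

\end{document}
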